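\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\prsat}{sat^\ast}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\setlist[enumerate]{label=(\arabic*)}

\title{Proper rainbow saturation for graphs with long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{properly rainbow $H$-saturated} if it is edge-maximal subject to having a proper edge-colouring with no rainbow copy of $H$. The least number of edges in such a graph on $n$ vertices is denoted $\prsat(n,H)$. Lane and Morrison proved that $\prsat(n,H)\ge n-1$ whenever $H$ is connected and has diameter at least $5$. We show that every connected graph $H$ containing a path on $k$ vertices satisfies $\prsat(n,H)\ge n+(\frac14-o(1))k^2$ for all $n\ge k$, and that the constant $\frac14$ is optimal. In particular, $\prsat(n,P_k)=n+(\frac14+o(1))k^2$ for $n\ge k^{3/2}$. The previous bounds on this additive term were $-1$ from below and exponential in $k$ from above.
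\end{abstract}

\section{Introduction}
Saturation problems, which go back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, ask how few edges a graph can have if it is edge-maximal with some property. The property considered here involves edge-colourings. An edge-colouring is \emph{proper} if its colour classes are matchings, and a subgraph is \emph{rainbow} if no colour is repeated on its edges. For a graph $H$, a graph $G$ is called \emph{properly rainbow $H$-saturated} when
\begin{enumerate}
\item some proper edge-colouring of $G$ has no rainbow copy of $H$, and
\item no graph obtained from $G$ by adding an edge has such a colouring.
\end{enumerate}
The \emph{proper rainbow saturation number} $\prsat(n,H)$, defined by Bushaw, Johnston, and Rombach~\cite{BJR}, is the least number of edges in an $n$-vertex graph with these properties. For results on cycles and cliques, see~\cite{Baker,HLM,LM2}.

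Lane and Morrison~\cite{LM} proved that $\prsat(n,H)\ge n-1$ for every connected graph $H$ of diameter at least $5$. Using folded cubes, they showed that the coefficient of $n$ is correct for a family of caterpillars. For the path $P_k$ on $k\ge6$ vertices and large $n$, their results give
\begin{equation}\label{eq:old}
n-1\le\prsat(n,P_k)\le n+(k-5)2^{k-5}.
\end{equation}
Baker et al.~\cite{Baker} independently found the same lower bound for paths and essentially the same construction. To our knowledge, the exponential gap in~\eqref{eq:old} has not been narrowed since.

Our first theorem strengthens the general lower bound of Lane and Morrison by a term that is quadratic in the diameter. In fact, it only requires $H$ to contain a long path. All implicit constants in this paper are absolute.

\begin{restatable}{theorem}{genlower}\label{thm:lower}
Let $n\ge k\ge 28$, and let $H$ be a connected graph containing $P_k$. Then
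\[
\prsat(n,H)\ge n+\frac{k^2}{4}-O\big(k^{5/3}(\log k)^{1/3}\big).
\]
\end{restatable}

Our second theorem shows that the constant $\frac14$ cannot be increased, even for trees. The \emph{broom} $B_{k,m}$ consists of a path $P_k$ together with $m$ further vertices joined to one of its ends. It has diameter $k$, and $B_{k,1}=P_{k+1}$. The upper bound for brooms given by~\cite{LM} is $n+(k-4)2^{k-4}$ when $k\ge5$.

\begin{restatable}{theorem}{broomupper}\label{thm:upper}
Let $k$ be sufficiently large, let $m\ge1$, and let $n\ge k^{3/2}+6m$. Then
\[
\prsat(n,B_{k,m})\le n+\frac{k^2}{4}+O(k^{7/4}).
\]
\end{restatable}

Together, the two theorems determine the additive term asymptotically for all long brooms, uniformly in $m$. For paths we obtain the following.

\begin{corollary}\label{cor:path}
For all sufficiently large $k$ and all $n\ge k^{3/2}$,
\[
\prsat(n,P_k)=n+\frac{k^2}{4}+O(k^{7/4}).
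\]
\end{corollary}

These results are related to the \emph{size anti-Ramsey number} $AR_s(H)$ of Axenovich, Knauer, Stumpp, and Ueckerdt~\cite{AKSU}. This is the least number of edges in a graph all of whose proper edge-colourings contain a rainbow $H$. They proved that $k(k-1)/4\le AR_s(P_k)\le(\frac89+o(1))k^2$, and the work of Alon, Pokrovskiy, and Sudakov~\cite{APS} on complete graphs reduces $\frac89$ to $\frac12$. The main step towards Theorem~\ref{thm:lower} is to show that, for graphs of minimum degree at least $2$, the lower bound remains asymptotically valid after the number of vertices is subtracted from the number of edges (Theorem~\ref{thm:excess}). In the other direction, take an extremal graph for Corollary~\ref{cor:path} with $n=\lceil k^{3/2}\rceil$ and add any edge. The resulting graph shows that the lower bound of~\cite{AKSU} is asymptotically tight.

\begin{corollary}
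$AR_s(P_k)=k^2/4+O(k^{7/4})$.
\end{corollary}

Sections~\ref{sec:lower} and~\ref{sec:upper} contain the proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}, respectively. Section~\ref{sec:concl} discusses what remains open.

\subsection{Notation and terminology}
Graphs are finite and simple, all colourings are edge-colourings, and logarithms are natural. We write $[t]:=\{1,\ldots,t\}$. A vertex \emph{sees} a colour if it lies in an edge of that colour, and \emph{misses} it otherwise. The \emph{excess} of a graph $F$ is
\[
\mu(F):=|E(F)|-|V(F)|=\frac12\sum_{v\in V(F)}(d_F(v)-2).
\]
The \emph{$2$-core} of a graph is what remains after repeatedly deleting vertices of degree at most $1$.

We use Hall's theorem, and Vizing's theorem that a graph of maximum degree $\Delta$ has a proper colouring with $\Delta+1$ colours. We also use the Chernoff bounds in the following form (see~\cite[Chapter 2]{JLR}). Let $X$ be a sum of independent indicator variables and let $0<\eps\le1$. If $\mathbb{E}X\le z$, then $\mathbb{P}(X\ge(1+\eps)z)\le e^{-\eps^2z/3}$. If $\mathbb{E}X\ge z$, then $\mathbb{P}(X\le z/2)\le e^{-z/8}$.

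\section{General lower bound for graphs containing $P_k$}\label{sec:lower}
Recall the statement to be proved.
\genlower*

We first show that the trees hanging from the $2$-core of a saturated graph are shallow. It then remains to colour any $2$-core of small excess without a long rainbow path.

\subsection{Reduction to the $2$-core}
The next proof uses a device from~\cite{LM}, namely adding an edge beyond a bridge in the colour of that bridge.

\begin{lemma}\label{lem:pendant}
Let $H$ be a connected graph containing $P_{27}$, and let $G$ be properly rainbow $H$-saturated. Suppose that $vw$ is a bridge of $G$ and that the component $T$ of $G-vw$ containing $v$ is a tree. Then every vertex of $T$ is at distance at most $5$ from $v$.
\end{lemma}
\begin{proof}
Suppose not. Root $T$ at $v$ and regard $w$ as the parent of $v$. Let $x_0$ be a deepest vertex of $T$. For $0\le i\le6$, let $x_{i+1}$ be the parent of $x_i$, and let $T_i$ be the subtree rooted at $x_i$, which has height $i$. Fix a proper colouring $\phi$ of $G$ with no rainbow $H$, and set $c_i:=\phi(x_ix_{i+1})$.

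Let $e$ be a non-edge with both ends in $T_i$, where $i\le6$. Every proper extension of $\phi$ to $G+e$ has a rainbow copy of $H$ containing $e$. A path in $T_6+e$ has at most $12+1+12$ edges, so this copy has a vertex outside $T_6$. As $H$ is connected, the copy contains $x_jx_{j+1}$ for all $i\le j\le6$. This has two consequences.
\begin{enumerate}
\item For $i\le6$, no two non-adjacent vertices of $T_i$ both miss $c_i$, since we could otherwise join them by an edge of colour $c_i$.
\item The colours $c_2,\ldots,c_6$ are distinct, as is seen by adding $x_0x_2$ in a new colour.
\end{enumerate}
The leaf $x_0$ misses at least four of $c_2,\ldots,c_6$, so by (1) the vertex $x_2$ sees at least four colours. Hence $x_2$ has at least three children, and $T_2$ contains three pairwise non-adjacent leaves of $G$. By (1), at least two of these see $c_2$ and at least two see $c_3$. Thus some leaf sees two colours, a contradiction.
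\end{proof}

\begin{lemma}\label{lem:core}
Let $k\ge27$, let $H$ be a connected graph containing $P_k$, and let $G$ be a properly rainbow $H$-saturated graph that is not complete. Then there is a graph $F$ of minimum degree at least $2$ such that $\mu(F)\le\mu(G)+2$ and every proper colouring of $F$ has a rainbow path with $k-26$ edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pendant}, applied to the first edge of a longest path, each tree component of $G$ has diameter at most $6$. Joining two such components would create no new copy of $H$, so there is at most one. The same lemma shows that every vertex of any other component is within distance $6$ of the $2$-core of $G$. Therefore every path in $G$ has at most $12$ edges outside the $2$-core.

Let $e$ be a non-edge of $G$, and let $F$ be the $2$-core of $G+e$. Passing to the $2$-core increases the excess by the number of tree components, so $\mu(F)\le\mu(G)+2$. Any proper colouring of $F$ extends to a proper colouring of $G+e$, which contains a rainbow $P_k$. Since $F$ contains the $2$-core of $G$, at most $12+1+12$ edges of this path lie outside $F$. The edges of a path that lie in the $2$-core form a subpath, and the lemma follows.
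\end{proof}

\subsection{Colouring graphs of small excess}
The main part of the argument is the following theorem.

\begin{theorem}\label{thm:excess}
Let $\ell\ge2$, and let $F$ be a graph of minimum degree at least $2$ in which every proper colouring has a rainbow path with $\ell$ edges. Then
\[
\mu(F)\ge\frac{\ell^2}{4}-O\big(\ell^{5/3}(\log\ell)^{1/3}\big).
\]
\end{theorem}

We will colour $F$ with positive integers so that, after a few edges are discarded, the colours on a rainbow path sum to at most about $2\mu(F)$. Being distinct, they also sum to at least about $\ell^2/2$. The difficulty is that a vertex of small degree $r$ accounts for $r$ edges but only $r-1$ units of excess. The next lemma recovers the missing unit. In it, the number $\rho_v(E)$ should be thought of as the position of $E$ among the edges at $v$. The matchings in the proof are chosen in a similar way to those of Borodin, Kostochka, and Woodall~\cite{BKW}.

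\begin{lemma}\label{lem:order}
Let $\cB$ be a finite hypergraph on a set $S$, possibly with repeated edges, in which every edge has size at least $2$. There exist a function $y:S\to[0,\infty)$ and independent random vectors $(\rho_v(E))_{v\in E}$, one for each $E\in\cB$, with non-negative entries, such that the following hold.
\begin{enumerate}
\item $\sum_{v\in S}y(v)=\sum_{E\in\cB}(|E|-1)$.
\item $\rho_u(E)+\rho_v(E)\le y(u)+y(v)$ for all $E\in\cB$ and all distinct $u,v\in E$.
\item $\sum_{E\ni v}\mathbb{P}(\rho_v(E)\le z)\le z$ for all $v\in S$ and $z\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We give each edge one unit of mass and use up this mass by a continuous-time process, which runs in phases. Each vertex $v$ has two counters $\alpha_v(\tau)$ and $\beta_v(\tau)$, both zero at time $\tau=0$. An edge is \emph{active} if it has mass left, and two distinct vertices are \emph{neighbours} if they lie in a common active edge. Let $N(A)$ denote the set of vertices with a neighbour in $A$; it may intersect $A$.

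At the start of a phase, let $V_0$ be the union of the active edges. Since $N(V_0)=V_0$, there is a minimal non-empty set $A\subseteq V_0$ with $|N(A)|\le|A|$. Every non-empty proper subset $A'$ of $A$ satisfies $|N(A')|>|A'|$. Together with $N(A)\ne\emptyset$, this gives $|N(A)|=|A|$. By Hall's theorem, there is a bijection $\sigma:A\to N(A)$ that maps each vertex to one of its neighbours. For each $u\in A$, choose an active edge $E_u$ containing $u$ and $\sigma(u)$. These edges need not be distinct.

During the phase, the \emph{jobs} $(E_u,u)$, for $u\in A$, run simultaneously. A running job $(E,u)$ consumes the mass of $E$ at rate $1$, increases $\alpha_u$ at rate $1$, and increases $\beta_v$ at rate $1$ for every $v\in E\setminus\{u\}$. The effects of different jobs add up. The phase ends as soon as some active edge runs out of mass, so after finitely many phases no edge is active. Let $y(v)$ be the final value of $\beta_v$. Then (1) holds.

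Whenever $\alpha_u$ is increasing, it does so at rate $1$ and we have $u\in A$. Each neighbour $v$ of $u$ is then in the image of $\sigma$, so $\beta_v$ is increasing at rate at least $1$. Vertices that are neighbours at time $\tau$ were neighbours at all earlier times. Hence
\begin{equation}\label{eq:invariant}
\alpha_u(\tau)\le\beta_v(\tau)\quad\text{whenever $u$ and $v$ are neighbours at time $\tau$.}
\end{equation}

For each $E\in\cB$, the set of pairs $(u,\tau)$ such that the job $(E,u)$ is running at time $\tau$ has total measure $1$. Choose such a pair uniformly at random, independently for different $E$, and set
\[
\rho_u(E):=y(u)+\alpha_u(\tau),\qquad
\rho_v(E):=y(v)-\beta_v(\tau)\quad\text{for }v\in E\setminus\{u\}.
\]
Property (2) follows from~\eqref{eq:invariant} for pairs containing the chosen vertex $u$, and is immediate for the other pairs. Finally, the sum in (3) equals
\[
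\int\mathbf{1}_{\{y(v)-\beta_v(\tau)\le z\}}\,\beta_v'(\tau)\,d\tau
+\int\mathbf{1}_{\{y(v)+\alpha_v(\tau)\le z\}}\,\alpha_v'(\tau)\,d\tau.
\]
The counters are non-decreasing and piecewise linear. So the first integral is $\min\{z,y(v)\}$ and the second is at most $\max\{0,z-y(v)\}$, which proves (3).
\end{proof}

To turn positions into colours we use the stable matching argument underlying Galvin's theorem~\cite{Galvin}.

\begin{lemma}\label{lem:galvin}
Let $K$ be a bipartite graph. Suppose that the edges at each vertex $v$ are linearly ordered, and let $r_v(e)\in[d_K(v)]$ be the position of $e$ at $v$. Then $K$ has a proper colouring with positive integers in which every edge $uv$ has colour less than $r_u(uv)+r_v(uv)$.
\end{lemma}
\begin{proof}
By the Gale--Shapley theorem~\cite{GS}, there is a matching $M$ such that every edge outside $M$ is preceded at one of its ends by an edge of $M$. Give $M$ colour $1$, delete it, and repeat with colours $2,3,\ldots$. An edge $uv$ of colour $c$ is preceded at $u$ or at $v$ by an edge of each smaller colour. Thus $c-1\le(r_u(uv)-1)+(r_v(uv)-1)$.
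\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Let $\mu:=\mu(F)\ge0$. We may assume that $\ell$ is large and that $\mu\le\ell^2/4$. Set
\[
b:=\big\lceil\ell^{2/3}(\log\ell)^{1/3}\big\rceil
\qquad\text{and}\qquad
\eps:=3\sqrt{(\log\ell)/b},
\]
so that $1/b\le\eps\le1/2$ and $e^{-\eps^2b/3}=\ell^{-3}$. Let $S$ be the set of vertices of degree greater than $b$. Then $|S|\le2\mu/(b-1)\le\ell^2/b$.

Let $L$ be the set of vertices outside $S$ with at least two neighbours in $S$. Let $J$ be the graph on $S\cup L$ formed by the edges of $F$ inside $S$ and those between $S$ and $L$. Define a hypergraph $\cB$ on $S$ with one edge $\{u,v\}$ for each $uv\in E(F[S])$ and one edge $N_F(p)\cap S$ for each $p\in L$. Since $F$ has minimum degree at least $2$, the degree formula for the excess gives $\mu(J)\le\mu$. Hence
\begin{equation}\label{eq:budget}
\sum_{E\in\cB}(|E|-1)=|E(J)|-|L|=\mu(J)+|S|\le\mu+\ell^2/b.
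\end{equation}
As $|L|\le|E(J)|/2$, this also shows that $|E(J)|\le\ell^2$.

Apply Lemma~\ref{lem:order} to $\cB$. A \emph{step} is a path in $F$ of the form $u,v$ or $u,p,v$, where $u,v\in S$ and $p\notin S$. Every step lies in $J$.

\begin{claim}\label{clm:rank}
The edges at each vertex of $J$ can be ordered so that, writing $r_v(e)$ for the position of $e$ at $v$, every step from $u$ to $v$ with first edge $e$ and last edge $f$ satisfies
\[
r_u(e)+r_v(f)\le(1+\eps)(y(u)+y(v)+2b).
\]
\end{claim}
\begin{proof}[Proof of Claim]
Let $v\in S$ and let $j\ge1$ be an integer. By Lemma~\ref{lem:order}(3) and the Chernoff bound, the probability that at least $(1+\eps)jb$ edges $E\ni v$ have $\rho_v(E)\le jb$ is at most $\ell^{-3j}$. Since $|S|\sum_{j\ge1}\ell^{-3j}<1$, we can fix an outcome in which none of these events occurs.

For $v\in S$, the edges of $J$ at $v$ correspond bijectively to the edges of $\cB$ containing $v$. Order them by increasing $\rho_v(E)$, breaking ties arbitrarily. Taking $j=\lfloor\rho_v(E)/b\rfloor+1$ shows that the edge corresponding to $E$ has position at most $(1+\eps)(\rho_v(E)+b)$. At vertices of $L$, use any order. In a step, the edge $e$ at $u$ and the edge $f$ at $v$ correspond to the same edge of $\cB$, so the claim follows from Lemma~\ref{lem:order}(2).
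\end{proof}

\begin{claim}\label{clm:colour}
There is a proper colouring $\phi$ of $J$ with positive integers such that, for all $uv\in E(J)$,
\[
\phi(uv)\le(1+2\eps)(r_u(uv)+r_v(uv)+b).
\]
\end{claim}
\begin{proof}[Proof of Claim]
Let $K$ be the bipartite graph with two vertices $v',v''$ for each $v\in V(J)$ and two edges $u'v'',v'u''$, called the \emph{lifts} of $uv$, for each $uv\in E(J)$. Let $v'$ and $v''$ inherit the order at $v$, and colour $K$ by Lemma~\ref{lem:galvin}. Independently for each $e\in E(J)$, let $\psi(e)$ be the colour of a uniformly random lift of $e$. For $j\ge1$, let $J_j$ be the graph of edges with $(j-1)b<\psi(e)\le jb$.

At most $2b$ edges at $v'$ or $v''$ have colours in this interval, so the expected degree of $v$ in $J_j$ is at most $b$. This degree exceeds $(1+\eps)b$ with probability at most $\ell^{-3}$, and it can be non-zero for at most $4|E(J)|\le4\ell^2$ pairs $(v,j)$. We may therefore assume that every $J_j$ has maximum degree at most $(1+\eps)b$.

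Let $b':=\lfloor(1+\eps)b\rfloor+1\le(1+2\eps)b$. By Vizing's theorem, we can colour each $J_j$ properly with the colours $(j-1)b'+1,\ldots,jb'$. An edge $e$ of $J_j$ receives a colour at most $jb'\le(1+2\eps)(\psi(e)+b)$, as required.
\end{proof}

We have $r_p(e)\le b$ for every $p\in L$ and every edge $e$ of $J$ at $p$. So by Claims~\ref{clm:rank} and~\ref{clm:colour}, the sum of the colours on a step from $u$ to $v$ is at most
\begin{equation}\label{eq:step}
(1+2\eps)\big((1+\eps)(y(u)+y(v)+2b)+4b\big)\le(1+4\eps)(y(u)+y(v)+6b).
\end{equation}

Extend $\phi$ to a proper colouring of $F$ by using $b+1$ new colours on $F-S$ and a separate new colour on each remaining edge. Let $P$ be a rainbow path with $\ell$ edges. At most $b+1$ of its edges lie in $F-S$. Any other edge of $P$ that belongs to no step of $P$ is either next to one of these edges on $P$, or is the first or last edge of $P$. Thus the steps of $P$, which are edge-disjoint, cover at least $\ell-3b-5$ edges. These edges have distinct positive integer colours. There are at most $\ell$ steps in $P$, and each vertex of $S$ is an end of at most two of them. Summing~\eqref{eq:step} over these steps and using~\eqref{eq:budget} and Lemma~\ref{lem:order}(1), we obtain
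\[
\frac{(\ell-3b-5)^2}{2}\le(1+4\eps)\left(2\mu+\frac{2\ell^2}{b}+6b\ell\right).
\]
Hence $\mu\ge\ell^2/4-O(\eps\ell^2+b\ell+\ell^2/b)$, and the theorem follows from the choice of $b$ and $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be a properly rainbow $H$-saturated graph on $n\ge k$ vertices. If $G$ is complete, then $\mu(G)=n(n-3)/2\ge k^2/4$. Otherwise, apply Theorem~\ref{thm:excess} with $\ell=k-26$ to the graph $F$ from Lemma~\ref{lem:core}, and use $|E(G)|\ge n+\mu(F)-2$.
\end{proof}

\section{Upper bound for brooms}\label{sec:upper}
We now turn to the matching construction.
\broomupper*

The folded cubes used in~\cite{Baker,LM} avoid long rainbow paths because of a special colouring. Our graph will contain no $P_{k+1}$ at all. Most of its excess comes from a sequence of complete bipartite graphs of increasing size, an idea that appears in the construction for cycles in~\cite{AKSU}.

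Throughout this section $k$ is sufficiently large. Let $t:=\lfloor k^{1/4}\rfloor$, and define integers $h$, $\eta$, $s$ and $r$ by
\begin{align*}
k&=2h+3-\eta, & \eta&\in\{0,1\},\\
h-(t-2-\eta)&=(t-1)(s-1)+r, & 0&\le r\le t-2.
\end{align*}
Then $st=k/2+O(k^{3/4})$ and $s\ge t^3/3$.

\begin{construction}\label{con:F}
Take disjoint sets $U,S_1,\ldots,S_t,I_1,\ldots,I_t$ with
\[
|U|=t-2-\eta,\qquad
|S_j|=\begin{cases}s,&j\le r,\\ s-1,&j>r,\end{cases}\qquad
|I_j|=2s(j+100).
\]
Let $F$ be the following graph on their union. Each vertex of $U$ is joined to all other vertices. For each $j$, each vertex of $S_j$ is joined to all other vertices of $S_j\cup I_j$. If $\eta=1$, then every vertex of $S_3$ is also joined to every vertex of $S_4$.
\end{construction}

We have $|V(F)|=O(st^2)=O(k^{5/4})$ and
\begin{equation}\label{eq:size}
|E(F)|\le\sum_{j=1}^t2s^2(j+100)+(t+1)s^2+t|V(F)|=\frac{k^2}{4}+O(k^{7/4}).
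\end{equation}

Call the sets $S_j\cup I_j$ \emph{blocks}, and call the vertices of $U\cup S_1\cup\cdots\cup S_t$ \emph{hubs}. There are $h+s-1\le k$ hubs, and $|S_{t-1}|=|S_t|=s-1$. For a path $P$ in any graph containing $F$, define the \emph{gain} of $P$ by
\[
g(P):=1+\#\{\text{non-hubs on }P\}-\#\{\text{hubs on }P\}.
\]
Thus a path with $h'$ hubs has $2h'-1+g(P)$ vertices.

\begin{lemma}\label{lem:short}
Every path in $F$ has at most $k-2=2h+1-\eta$ vertices.
\end{lemma}
\begin{proof}
Let $P$ be a path in $F$. The non-hubs form an independent set, so $g(P)\le2$, and $g(P)\le1$ if two hubs are consecutive on $P$. Also, $P-U$ has at most $t-1-\eta$ components.

If $P$ has no edge between $S_3$ and $S_4$, then it avoids at least $1+\eta$ blocks. So it has at most $h-\eta(s-1)$ hubs, and hence at most $2h+1-\eta$ vertices. Otherwise $\eta=1$ and $g(P)\le1$. In this case $P$ avoids one of the $t-1$ components of $F-U$, so it has at most $h$ hubs and at most $2h$ vertices.
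\end{proof}

The next lemma supplies all the rainbow paths we need. Its proof follows a strategy used by Alon, Pokrovskiy, and Sudakov~\cite{APS}: build a rainbow forest of few paths, and then connect these paths using randomly reserved colours. Paths below have a direction and may consist of a single vertex.

\begin{lemma}\label{lem:link}
Let $\phi$ be a proper colouring of a graph $G'\supseteq F$. Let $Q_1,\ldots,Q_q$ be vertex-disjoint paths in $G'$ with at most $2t$ vertices in total, whose union is rainbow. Suppose that, for each $i\in[q-1]$, the last vertex of $Q_i$ and the first vertex of $Q_{i+1}$ both lie in $U\cup S_{j_i}$, where $j_i\in[t]$. Then there is a rainbow path of gain $\sum_{i=1}^qg(Q_i)$ that starts at the first vertex of $Q_1$ and contains every vertex of $Q_1,\ldots,Q_q$ and of $S_{j_1},\ldots,S_{j_{q-1}}$.
\end{lemma}
\begin{proof}
\emph{Reserve} each colour independently with probability $20/t$. For $j\in[t]$ and distinct $a,a'\in U\cup S_j$, let $R_j(a,a')$ be the set of $z\in I_j$ such that $\phi(az)$ and $\phi(a'z)$ are both reserved.

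\begin{claim}\label{clm:reserve}
With positive probability, the following hold for all $j\in[t]$.
\begin{enumerate}
\item Each $a\in S_j$ sends at most $160s$ edges with reserved colours to $I_j$.
\item $|R_j(a,a')|\ge40t(j+100)$ for all distinct $a,a'\in U\cup S_j$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
Since $|I_j|\le4st$, the count in (1) is binomial with mean at most $80s$. For (2), consider the two-element sets $\{\phi(az),\phi(a'z)\}$ indexed by $z\in I_j$. Each meets at most two of the others, so we can select at least $|I_j|/3$ that are pairwise disjoint. The number of selected sets with both colours reserved is binomial with mean at least
\[
\frac{400}{t^2}\cdot\frac{2s(j+100)}{3}\ge80t(j+100).
\]
By the Chernoff bounds, each of the at most $k+tk^2$ requirements fails with probability at most $e^{-t}$. A union bound completes the proof.
\end{proof}

Fix an outcome as in Claim~\ref{clm:reserve}. A vertex or colour is \emph{used} if it appears on some $Q_i$ or on a path constructed so far.

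\textbf{Stage 1.} We consider the indices $j\in\{j_1,\ldots,j_{q-1}\}$ in increasing order. Let $X_j$ be the set of vertices of $S_j$ that lie on no $Q_i$. We will cover $X_j$ by at most $j+100$ disjoint paths that alternate between $X_j$ and $I_j$ and have their ends in $X_j$. Such paths use at most $2s$ colours and at most $s$ vertices of $I_j$ in total.

When we reach $j$, for each $a\in X_j$ let $Z_a$ be the set of unused $z\in I_j$ such that $\phi(az)$ is neither used nor reserved. Then
\[
|Z_a|\ge2s(j+100)-160s-2s(j-1)-4t\ge40s.
\]
Split $I_j$ uniformly at random into two sets $I_j'$ and $I_j''$. By the Chernoff bound and a union bound, some outcome satisfies
\begin{equation}\label{eq:split}
|Z_a\cap I_j'|\ge10s
\qquad\text{and}\qquad
|R_j(a,a')\cap I_j''|\ge10t(j+100),
\end{equation}
the first for all $a\in X_j$ and the second for all distinct $a,a'\in U\cup S_j$.

Start with the vertices of $X_j$ as one-vertex paths. Say that $z$ is \emph{available} to $a\in X_j$ if $z\in Z_a\cap I_j'$ and both $z$ and $\phi(az)$ are still unused. As long as some vertex is available to ends of two different paths, join these paths through it. The two new edges have different colours because $\phi$ is proper. At all times, at least $10s-3s\ge2s$ vertices are available to each $a\in X_j$. When no further join is possible, ends of different paths have disjoint sets of available vertices. So at most $|I_j|/(2s)=j+100$ paths remain.

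\textbf{Stage 2.} For each $j$ considered above, choose one $i$ with $j_i=j$, and insert the paths covering $X_j$ into the list between $Q_i$ and $Q_{i+1}$. In the new list, give the index $j_i$ to every gap between consecutive paths that lies between $Q_i$ and $Q_{i+1}$. The two ends facing a gap of index $j$ belong to $U\cup S_j$. There are at most $2t+t(j+100)$ gaps of index at most $j$.

We fill the gaps in increasing order of index. For a gap of index $j$ with ends $a$ and $a'$, we choose an unused $z\in R_j(a,a')\cap I_j''$ such that $\phi(az)$ and $\phi(a'z)$ are unused, and we add the edges $az$ and $za'$. Stage~1 used no reserved colour and no vertex of $I_j''$. Each used colour rules out at most two choices of $z$. So the paths $Q_i$ rule out at most $6t$ choices, and each earlier gap rules out at most $5$. Since
\[
6t+5\big(2t+t(j+100)\big)<10t(j+100),
\]
a suitable $z$ exists by~\eqref{eq:split}.

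The result is a rainbow path with the required first vertex, containing the required vertices. The paths from Stage~1 have gain $0$, and gains add when two paths are joined through a single non-hub. So its gain is $\sum_ig(Q_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose three vertices of $I_1$ and three vertices of $I_2$, and call them \emph{centres}. Form an $n$-vertex graph $G$ from $F$ by attaching $n-|V(F)|$ leaves to the centres, at least $2k+m$ to each. This is possible because $n\ge k^{3/2}+6m$. By~\eqref{eq:size},
\[
|E(G)|\le n+|E(F)|\le n+\frac{k^2}{4}+O(k^{7/4}).
\]
By Lemma~\ref{lem:short}, every path in $G$ has at most $k$ vertices, so $G$ contains no copy of $B_{k,m}$. Now let $uv$ be a non-edge of $G$ and let $\phi$ be a proper colouring of $G+uv$. We must find a rainbow $B_{k,m}$. Below, a \emph{leaf} always means a leaf of $G$.

\begin{claim}\label{clm:path}
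There is a rainbow path on at least $k$ vertices that starts at a centre.
\end{claim}
\begin{proof}[Proof of Claim]
We first describe an input to Lemma~\ref{lem:link} that falls short by one vertex. Choose $j^*\in\{t-1,t\}$ and an ordering $j_1,\ldots,j_{t-1}$ of $[t]\setminus\{j^*\}$ in which $j_1=1$, $j_{t-1}=2$, and $3$ and $4$ are consecutive. A \emph{standard list} consists of the following paths, in order.
\begin{itemize}
\item An \emph{initial path} $x,a$, where $x\in I_1$ is a centre and $a\in S_1$. It has gain $1$.
\item One \emph{connector} for each of the $t-2$ consecutive pairs in the ordering. If $\eta=1$, the connector for the pair $\{3,4\}$ is an edge between $S_3$ and $S_4$, suitably directed, which has gain $-1$. The other $t-2-\eta$ connectors are the vertices of $U$, each of gain $0$.
\item A \emph{final path} $a',x',w$, where $a'\in S_2$, $x'\in I_2$ is a centre, and $w$ is a leaf. It has gain $2$.
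\end{itemize}
Given such a list, Lemma~\ref{lem:link} produces a path with at least $h$ hubs and gain $3-\eta$, and so with at least $2h+2-\eta=k-1$ vertices. It is therefore enough to increase the total gain by $1$. The roles of blocks $1$ and $2$ in this description may be exchanged.

In each case below, we first choose a rainbow path $Q$ through $uv$ with at most four vertices, at most two of them centres. The rest of the list can then be chosen greedily so that its paths are disjoint and their union is rainbow. Indeed, each of $I_1$ and $I_2$ has a centre outside $Q$, and at most four further edges are needed. Each of these is selected from at least $s-1$ edges at a fixed vertex, of which only a bounded number are forbidden. The list will have at most $t+8\le2t$ vertices.

\textbf{Case 1:} One end of $uv$, say $u$, is a leaf and the other is not a hub. By symmetry, assume that the centre $x$ adjacent to $u$ in $G$ lies in $I_2$. Choose $a\in S_2$ with $\phi(ax)\ne\phi(uv)$. The rainbow path $Q:=a,x,u,v$ has gain $3$, and we use it as the final path.

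\smallskip
In all other cases we choose $Q$ so that its ends are its only hubs. If one end of $uv$, say $u$, is a leaf, then $v$ is a hub. Let $x$ be the centre adjacent to $u$ in $G$, and take $Q:=a,x,u,v$, where $a\ne v$ is a hub in the block of $x$. If neither end is a leaf, then $u,v\in V(F)\setminus U$, and we obtain $Q$ by extending $uv$ at each non-hub end to a new hub in the block of that end. In both situations the added hubs can be chosen so that $Q$ is rainbow. Note that $g(Q)=|V(Q)|-3$.

\smallskip
\textbf{Case 2:} An end of $Q$ lies in $U$. Then $u$ is a leaf, $v\in U$ and $g(Q)=1$. By symmetry, assume that the other end of $Q$ lies in $S_1$. Take a standard list whose first connector is $v$, and replace this connector by $Q$.

\textbf{Case 3:} Both ends of $Q$ lie in the same set $S_j$. Then either $u$ is a leaf or $u,v\in I_j$, so $g(Q)=1$. Take a standard list with $j^*\ne j$, and insert $Q$ into the gap of index $j$.

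\textbf{Case 4:} $\eta=1$ and $Q$ joins $S_3$ to $S_4$. As $uv\notin E(G)$, the path $Q$ has at least three vertices, so $g(Q)\ge0$. Use $Q$ as the connector for the pair $\{3,4\}$.

\textbf{Case 5:} $Q$ joins $S_i$ to $S_j$, where $i\ne j$, and Case~4 does not apply. Here we can visit every block. Order the whole of $[t]$ so that $1$ comes first, $i$ and $j$ are consecutive, and, if $\eta=1$, so are $3$ and $4$. This is possible because the prescribed pairs form a disjoint union of paths in which $1$ has degree at most one. Use $Q$ as the connector for $\{i,j\}$ and, if $\eta=1$, use an edge between $S_3$ and $S_4$ for $\{3,4\}$. Use the vertices of $U$ for the remaining $t-2-\eta$ consecutive pairs. Take an initial path as before, and let the final path be a single hub in the last block. The total gain is at least $-\eta$, and the path given by Lemma~\ref{lem:link} contains all $h+s-1$ hubs. It therefore has at least $2(h+s-1)-1-\eta\ge k$ vertices.
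\end{proof}

Let $P$ consist of the first $k$ vertices of the path from Claim~\ref{clm:path}, and let $x$ be the centre at which it starts. There are at least $2k+m$ leaves attached to $x$. At most $k$ of them lie on $P$, and at most $k-1$ are joined to $x$ in a colour appearing on $P$. Adding $m$ of the others to $P$ gives a rainbow $B_{k,m}$. Hence $G$ is properly rainbow $B_{k,m}$-saturated.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the best bound of the form $\prsat(n,H)\ge n+f(d)$, valid for all connected $H$ of diameter at least $d$ and all large $n$, has $f(d)=(\frac14+o(1))d^2$. They do not give the exact value for paths, and we have no reason to believe that either error term is sharp.

\begin{problem}
For $n$ large in terms of $k$, find the order of magnitude of $\prsat(n,P_k)-n-k^2/4$.
\end{problem}

Lane and Morrison~\cite{LM} proved that $\prsat(n,T)\le n+(\ell-3)2^{\ell-3}$ for large $n$ whenever $T$ is a caterpillar whose non-leaf vertices form a path on $\ell\ge4$ vertices, one end of which has degree $2$ in $T$. Theorem~\ref{thm:lower} gives $\prsat(n,T)\ge n+(\frac14-o(1))\ell^2$ for all of these trees, but Theorem~\ref{thm:upper} matches this only for brooms. One obstacle to extending the proof is that, when a leaf is joined to a hub, we use that leaf as a vertex of degree $2$ in the middle of the path. A general caterpillar need not have such a vertex.

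\begin{question}
Does every caterpillar $T$ as above satisfy $\prsat(n,T)\le n+O(\ell^2)$ for all large $n$?
\end{question}

\end{document}
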